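\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\Fl}{\mathcal F_{\rm loc}}
\newcommand{\M}{\mathcal M}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\TVJ}{\mathcal{TVJ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}

\title{Locality and integral representation of the strict $BV$ relaxation of polyconvex functionals with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relaxation $\F$, under strict convergence in $BV$, of integral functionals that grow linearly in the minors of the gradient of a map $u:\Om\subset\R^n\to\R^m$. We prove that $A\mapsto\F(u,A)$ is a measure whenever $\min\{n,m\}\le2$. This extends a theorem of Scala for $n=2$ and confirms an expectation of Mucci and Scala for $m=2$. For $n=2$ and polyconvex integrands we compute $\F$ on all of $BV$: we characterize its domain, and represent it as the sum of a bulk term, a term carried by the jump and Cantor parts of $Du$, and a term built from Plateau problems. The first two terms are identified for every $n$. An example shows that the Plateau term can be nonzero and free of atoms, even for a Cartesian map.
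\end{abstract}

\noindent{\bf AMS (MOS) 2020 Subject Classification:} 49J45, 49Q05, 49Q15, 28A75.

\section{Introduction}

Polyconvex energies \cite{Ball} depend on a map through the minors of its gradient. When the growth in the minors is only linear, sequences of bounded energy may concentrate, and the energy of a singular map has to be defined by relaxation.

Let $\Om\subset\R^n$ be bounded and open, $n\ge2$. For $\xi\in\R^{m\times n}$ let $M(\xi)$ be the vector of the $2\times2$ minors of $\xi$, and let $\M(\xi):=(1,\xi,M(\xi))$. We assume throughout that $\min\{n,m\}\le2$, so that $\M(\xi)$ lists all the minors. We consider
\begin{equation}\label{growth}
F(u,A):=\int_Af(\nabla u)\,dx,\qquad c_0|M(\xi)|\le f(\xi)\le C_0|\M(\xi)|,
\end{equation}
where $f$ is continuous and $c_0>0$. The model cases are the area of the graph $\mathbb A$, where $f=|\M|$, and the total variation of the Jacobian $TVJ$, where $f=|M|$.

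Acerbi and Dal Maso \cite{ADM} proved that the $L^1$-relaxation of $\mathbb A$ is not subadditive with respect to $A$, so it has no integral representation. This led to the study of
\begin{equation}\label{rel}
\F(u,A):=\inf\Big\{\liminf_{k\to\infty}F(u_k,A):\ u_k\in C^1(A;\R^m),\ u_k\to u\text{ strictly in }BV(A;\R^m)\Big\},
\end{equation}
denoted by $\mathcal A$ and $\TVJ$ in the two model cases. The value of $\mathcal A$ is known for Sobolev maps into the circle \cite{BCS,CM} and, in the plane, for piecewise Lipschitz maps \cite{BCS2} and $0$-homogeneous maps \cite{C}. Scala \cite{Sc} proved that $A\mapsto\F(u,A)$ is a measure when $n=2$ and $f$ is polyconvex, and left open the computation of this measure for a general $u$.

For $m=2$, Mucci \cite{Mu} showed that the graphs of strictly converging sequences of bounded area have a unique limit current. Mucci and Scala \cite{MS} have recently computed $\F$, also for integrands depending on $x$ and $u$, under the hypothesis that $\mathcal A(u,\Om)$ is the mass of this current. The hypothesis fails for some maps. They also state the expectation, already present in \cite{CM}, that $\F(u,\cdot)$ is a measure for $m=2$ and every $n$. Our first result confirms it.

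\begin{theorem}\label{T1}
Let $\min\{n,m\}\le2$, let $f$ satisfy \eqref{growth}, and let $u\in BV(\Om;\R^m)$. Then $A\mapsto\F(u,A)$ is the restriction of a Borel measure to the open subsets of $\Om$.
\end{theorem}

The restriction on the dimensions cannot be dropped, since $\mathcal A(u,\cdot)$ need not be subadditive for $n=m=3$ \cite{CM}. No convexity is required, and the same proof applies to continuous integrands $f(x,u,\xi)$ with the bounds in \eqref{growth}.

To compute the measure we assume, as in \cite{Sc}, that
\begin{equation}\label{poly}
f(\xi)=g(\xi,M(\xi)),\qquad g\text{ convex},\qquad 0\le g(\xi,w)\le C(1+|\xi|+|w|).
\end{equation}
Set $\lambda:=\Leb^n+|Du|$ and $\eta:=dDu/d|Du|$. For $\theta\in[0,1]$ let $u^\theta:=(1-\theta)u^-+\theta u^+$ on the jump set, and let $u^\theta$ be the approximate limit of $u$ elsewhere.

\begin{definition}
A \emph{chart} for $u$ consists of a Borel set $E\subset\Om$, an index $i\in\{1,\dots,m\}$ and a map $R\in C^1(\R^n\times\R;\R^m)$ such that $u^\theta(x)=R(x,(u^\theta(x))^i)$ for all $x\in E$ and $\theta\in[0,1]$. On $E$ we set $\nabla^\tau u^\theta(x):=(\nabla_xR)(x,(u^\theta(x))^i)$.
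\end{definition}

The matrix $\nabla^\tau u^\theta$ plays the role of the tangential gradient of $u$ along its singular set. For $\eta$ of rank one we put $f^\infty(\zeta;\eta):=\lim_{s\to+\infty}f(\zeta+s\eta)/s$.

\begin{theorem}\label{T2}
Let $\min\{n,m\}\le2$, assume \eqref{growth} and \eqref{poly}, and let $\F(u,\Om)<\infty$. Then countably many charts cover $|D^su|$-almost all of $\Om$, and for every open $A\subset\Om$
\begin{equation}\label{formula}
\F(u,A)=\int_Af(\nabla u)\,dx+\int_A\int_0^1f^\infty(\nabla^\tau u^\theta;\eta)\,d\theta\,d|D^su|+\Ss(u,A).
\end{equation}
The second term does not depend on the charts, and $\Ss(u,\cdot)$ is a nonnegative measure singular with respect to $\lambda$.
\end{theorem}

In the plane we also identify $\Ss$ and the domain of $\F$. Let $g^\infty$ be the recession function of $g$, and let $H(w):=g^\infty(0,w)$. For a closed convex polygon $Q$ and a Lipschitz curve $\gamma:\partial Q\to\R^m$, consider the Plateau problem
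\[
P_H(\gamma):=\inf\Big\{\int_QH(M(\nabla\Phi))\,dx:\ \Phi\in{\rm Lip}(Q;\R^m),\ \Phi=\gamma\text{ on }\partial Q\Big\}.
\]
If $\gamma$ is only $BV$, we first fill its jumps with segments. For $Q\subset\Om$ let
\[
p_H(u,Q):=\mathop{\rm ap\,liminf}_{z\to0}P_H(u|_{\partial Q+z}).
\]
For almost every translate of any given polygon, this is just the Plateau value of the restriction of $u$ to its boundary. We write $P$ and $p$ when $H=|\cdot|$. A \emph{packing} of $A$ is a finite family $(Q_j)$ of closed convex polygons in $A$ with disjoint interiors.

\begin{theorem}\label{T3}
Let $n=2$, $m\ge1$, $u\in BV(\Om;\R^m)$, and let $A\subset\Om$ be open.
\begin{itemize}
\item[(i)] $\TVJ(u,A)=\sup\{\sum_jp(u,Q_j):(Q_j)\text{ a packing of }A\}$. Under \eqref{growth}, $\F(u,A)$ is finite if and only if this supremum is finite.
\item[(ii)] Under the hypotheses of Theorem \ref{T2},
\[
\Ss(u,A)=\inf_{\eps>0}\ \sup\Big\{\sum_jp_H(u,Q_j):\ (Q_j)\text{ a packing of }A,\ \lambda\Big(\bigcup_jQ_j\Big)<\eps\Big\}.
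\]
\end{itemize}
\end{theorem}

Together, Theorems \ref{T2} and \ref{T3} determine $\F$ on all of $BV$ when $n=2$. For instance, writing $\eta=a\otimes\nu$ with unit vectors $a$ and $\nu$, the relaxed area is
\[
\mathcal A(u,A)=\int_A|\M(\nabla u)|\,dx+\int_A\int_0^1\sqrt{1+|a\wedge(\nabla^\tau u^\theta)\nu^\perp|^2}\,d\theta\,d|D^su|+\Ss(u,A).
\]
In the planar formulas of \cite{BCS,BCS2,C} the last term is a sum of Dirac masses. Theorem \ref{T4} shows that in general it is not, and that it cannot be read from the limit current. For $n\ge3$ we do not obtain a formula for $\Ss$, nor a description of the domain.

The proof of Theorem \ref{T1} glues two sequences across a layer of cubes. On the $2$-faces we use the continuity of $P$ under strict convergence, which is the mechanism of \cite{C,BCS2,Sc}. On the higher faces we use cones, as in Luckhaus' lemma \cite{L}; this is affordable because there are no minors of order three. For the representation we show that a recovery sequence cannot be improved locally, in the spirit of the global method of \cite{BFM}. We then test it against retractions onto $C^1$ manifolds, a device familiar from the theory of parametric integrands \cite{Alm}. The supremum in Theorem \ref{T3}(i) is modelled on the Ge\"ocze area \cite{Ces}.

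Sections \ref{S2} and \ref{S3} contain the notation and the tools. Theorem \ref{T1} is proved in Section \ref{S4}. Section \ref{S5} studies recovery sequences, and Sections \ref{S6} and \ref{S7} prove Theorems \ref{T2} and \ref{T3}. The example is in Section \ref{S8}.

\section{Notation and setting}\label{S2}

\subsection{Notation}

The ball $B_r(x)$ is closed. We write $TV(v,E):=\int_E|\nabla v|\,dx$ with the Euclidean norm, and $\ell(\gamma)$ for the total variation of a curve. Unless otherwise stated, $C$ depends only on $n$, $m$ and the integrand.

\medskip
\textbf{Functions of bounded variation:} We follow \cite{AFP}. The measure $\lambda$ vanishes on $\Ha^{n-1}$-null sets, and the segment $\Gamma(x):=\{u^\theta(x):0\le\theta\le1\}$ is defined for $\Ha^{n-1}$-a.e.\ $x$. By Alberti's theorem \cite{Al}, $\eta$ has rank one $|D^su|$-a.e.

Strict convergence in $A$ means that $u_k\to u$ in $L^1(A)$ and $|Du_k|(A)\to|Du|(A)$. We say that $u_k\to u$ \emph{locally strictly} if $u_k\to u$ in $L^1_{\rm loc}(A)$ and $|Du_k|\to|Du|$ in duality with $C_c(A)$. This is a local property and follows from strict convergence. In turn, it gives strict convergence in every open $Z\Subset A$ with $|Du|(\partial Z)=0$.

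The next statement is the continuity of minimal liftings of Jerrard and Jung \cite{JJ}, combined with Reshetnyak's theorem; see also \cite[Section 3]{RS}.

\begin{theorem}\label{JJ}
Let $u_k\in C^1(A;\R^m)$ converge locally strictly to $u$. Let $\Theta(x,y,\xi)$ be continuous, positively $1$-homogeneous in $\xi$, bounded for $|\xi|=1$, and zero for $x$ outside a compact subset of $A$. Then
\[
\int_A\Theta(x,u_k,\nabla u_k)\,dx\to\int_A\int_0^1\Theta(x,u^\theta,\eta)\,d\theta\,d|Du|.
\]
\end{theorem}

\textbf{Graphs and minors:} We identify $n$-vectors of $\R^{n+m}$ with triples $(t,\xi,w)$, so that $\M(\nabla v)$ orients the graph of $v$. A weak limit of $C^1$ graphs of bounded area is an integer multiplicity rectifiable current, by the Federer--Fleming closure theorem \cite{GMS}. A map is \emph{Cartesian} if the current $\mathcal G_u$ carried by its graph has no boundary in $\Om\times\R^m$. For a matrix $\xi$ of rank at most one,
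\begin{equation}\label{rankone}
\M(\zeta+\xi)=\M(\zeta)+(0,\xi,DM(\zeta)\xi),\qquad f^\infty(\zeta;\xi)=g^\infty(\xi,DM(\zeta)\xi).
\end{equation}

\subsection{Relaxation and approximation}

Locally Lipschitz competitors may be allowed in \eqref{rel}. Indeed, $F$ is continuous on $W^{1,2}$ of bounded sets, and one can mollify with a partition of unity. By lower semicontinuity of the total variation, $\F(u,A)\le c$ as soon as for each $\eps>0$ there is a locally Lipschitz $v$ with
\begin{equation}\label{crit}
\|v-u\|_{L^1(A)}\le\eps,\qquad TV(v,A)\le|Du|(A)+\eps,\qquad F(v,A)\le c+\eps.
\end{equation}
We define $\Fl$ as in \eqref{rel}, but with locally strict convergence. Clearly $\Fl\le\F$, and $\Fl(u,\cdot)$ is increasing and superadditive on disjoint open sets.

\section{Tools and preliminary results}\label{S3}

\subsection{Properties of measures}

We use two classical results. By the De Giorgi--Letta theorem \cite[Theorem 1.53]{AFP}, an increasing function on open sets which vanishes on $\varnothing$ and is subadditive, superadditive and inner regular extends to a Borel measure. By the Vitali--Besicovitch theorem \cite[Theorem 2.8]{Mat}, a family of closed balls containing arbitrarily small balls centred at each point of a set has a countable disjoint subfamily covering almost all of that set, with respect to any given Radon measure.

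\begin{lemma}\label{radii}
Let $\sigma\ge\Leb^n$ be a Radon measure on $\Om$, $x\in\Om$ and $0<t<1/(n+1)$. There are arbitrarily small $r$ such that $\sigma(B_r(x)\setminus B_{(1-t)r}(x))\le(n+1)t\,\sigma(B_r(x))$.
\end{lemma}
\begin{proof}
Otherwise $\sigma(B_{(1-t)r})\le(1-t)^{n+1}\sigma(B_r)$ for all small $r$. Iterating, we contradict $\sigma\ge\Leb^n$.
\end{proof}

\subsection{Lipschitz and $BV$ curves}

Suppose that Lipschitz curves $\gamma_k$ converge strictly to $\gamma$ on an interval. Then suitable increasing Lipschitz reparametrizations of $\gamma_k$ are equi-Lipschitz and converge uniformly to a parametrization of $\gamma$ with its jumps filled by segments \cite[Proposition 3.6]{Sc}; see also \cite{BCS2,C}. In particular, the endpoint values converge to the one-sided limits of $\gamma$.

\begin{lemma}\label{plateau}
Let $H\ge0$ be continuous and positively $1$-homogeneous, and let $\gamma,\gamma'$ be Lipschitz curves on the boundary of a convex polygon $Q$.
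\begin{itemize}
\item[(i)] $P_H(\gamma)$ does not change if we add a constant to $\gamma$, or compose it with a Lipschitz map $\partial Q\to\partial Q$ of degree one. Moreover,
\[
|P_H(\gamma)-P_H(\gamma')|\le C\|\gamma-\gamma'\|_\infty(\ell(\gamma)+\ell(\gamma')),\qquad P_H(\gamma)\le C\ell(\gamma)^2.
\]
\item[(ii)] If Lipschitz curves $\gamma_k$ converge strictly on each side of $Q$ to a $BV$ curve $\gamma_\infty$, then $P_H(\gamma_k)\to P_H(\gamma_\infty)$.
\item[(iii)] Let $Q\subset B_r(x_0)$ with $x_0$ interior to $Q$. For every $\eps>0$, $\gamma$ has a Lipschitz extension $v$ with $TV(v,Q)\le r\ell(\gamma)+\eps$ and $\int_QH(M(\nabla v))\,dx\le P_H(\gamma)+\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
The integral defining $P_H$ is invariant under orientation preserving bi-Lipschitz changes of variables. We may therefore attach a homotopy to a competitor in a collar of $\partial Q$. A homotopy through reparametrizations of $\gamma$ has rank at most one and costs nothing. The affine homotopy from $\gamma$ to $\gamma'$ has area at most $\|\gamma-\gamma'\|_\infty(\ell(\gamma)+\ell(\gamma'))$. This proves (i), and (ii) follows from the fact recalled above.

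For (iii), place a rescaled almost optimal $\Phi$ in $x_0+s(Q-x_0)$, and let $v$ be constant along rays from $x_0$ in the rest of $Q$. In the outer region $M(\nabla v)=0$, and the total variation is at most $\int_{\partial Q}|x-x_0||\dot\gamma|\,d\Ha^1$. In the inner region the total variation is $O(s)$.
\end{proof}

\begin{lemma}\label{slice}
Let $u_k\in C^1(A;\R^m)$ converge locally strictly to $u$, and let $e$ be a closed segment. Along a subsequence, $u_k\to u$ strictly on $e+z$ for a.e.\ $z$ with $e+z\subset A$.
\end{lemma}
\begin{proof}
Let $\tau$ be the direction of $e$, and let $\varphi\ge0$ be continuous with compact support in the set of such $z$. The slicing formula \cite[Section 3.11]{AFP} gives
\begin{equation}\label{average}
\int\varphi(z)\,\ell(u|_{e+z})\,dz=\int_e\int\varphi(x-x')\,d|D_\tau u|(x)\,d\Ha^1(x').
\end{equation}
By Theorem \ref{JJ}, this is the limit of the same quantity for $u_k$. Along a subsequence, for a.e.\ $z$ we have $u_k\to u$ in $L^1(e+z)$, and hence $\liminf_k\ell(u_k|_{e+z})\ge\ell(u|_{e+z})$. The negative part of $\ell(u_k|_{e+z})-\ell(u|_{e+z})$ thus tends to $0$ in $L^1(\varphi\,dz)$ by dominated convergence. Since the integrals converge, so does the positive part. Now pass to an a.e.\ convergent subsequence.
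\end{proof}

Let $n=2$. By Lemmas \ref{plateau} and \ref{slice}, $z\mapsto P_H(u|_{\partial Q+z})$ is an a.e.\ finite limit of continuous functions. It is therefore measurable and approximately continuous a.e., so
\begin{equation}\label{pP}
p_H(u,Q+z)=P_H(u|_{\partial Q+z})\qquad\text{for a.e. }z\text{ with }Q+z\subset\Om.
\end{equation}

\subsection{Extensions on cubical grids}

Consider finitely many closed cubes of a grid of mesh $h$. Divide them into three families with unions $K_0$, $K_1$, $K_*$, where $K_0\cap K_1=\varnothing$. Let $S_j$ be the union of the $j$-faces of the cubes of the third family. For Lipschitz $v$ set
\[
\mathcal E(v):=\sum_{j=1}^nh^{n-j}\int_{S_j}|\M(\nabla v)|\,d\Ha^j,
\]
where the gradients are tangential. If the grid is translated by $z\in[0,h)^n$ and $K_*$ always lies in a set $W$, then by Fubini's theorem
\begin{equation}\label{mean}
\text{the mean of $\mathcal E(v)$ over $z$ is at most }C\,\mathbb A(v,W).
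\end{equation}

\begin{lemma}\label{grid}
Let $v,w$ be Lipschitz on the cubes. Let $\psi$ be Lipschitz on $S_1$, with $\psi=v$ on $S_1\cap K_1$ and $\psi=w$ on $S_1\cap K_0$. There is a continuous map $\Psi$, Lipschitz on each cube, such that $\Psi=v$ on $K_1$, $\Psi=w$ on $K_0$, and
\begin{equation}\label{gridest}
\mathbb A(\Psi,K_*)\le C\Big(\mathcal E(v)+\mathcal E(w)+h^{n-1}\ell(\psi)+h^{n-2}\sum_\Sigma P(\psi|_{\partial\Sigma})\Big),
\end{equation}
where $\Sigma$ runs over the $2$-faces in $S_2$. If $\psi=v$, the last two terms are at most $2\mathcal E(v)$.
\end{lemma}
\begin{proof}
Put $\Psi=\psi$ on $S_1$, and proceed by induction on the dimension of the faces not contained in $K_0\cup K_1$. On $2$-faces use Lemma \ref{plateau}(iii). On a face $\Sigma$ of dimension $j\ge3$ use the same construction, starting from any Lipschitz extension. The inner cube contributes $O(s^{j-1})$ to the integral of the gradient and $O(s^{j-2})$ to that of the minors. Since $\int_0^1t^{j-3}dt<\infty$, we obtain, up to errors which vanish with $s$,
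\[
\int_\Sigma|\nabla\Psi|\le Ch\int_{\partial\Sigma}|\nabla\Psi|,\qquad\int_\Sigma|M(\nabla\Psi)|\le Ch\int_{\partial\Sigma}|M(\nabla\Psi)|.
\]
Summation over the faces gives \eqref{gridest}; the errors are absorbed because $\mathcal E(v)\ge\Leb^n(K_*)$. The last assertion follows from $P(v|_{\partial\Sigma})\le\int_\Sigma|M(\nabla v)|$.
\end{proof}

\section{Proof of Theorem \ref{T1}: gluing, subadditivity and inner regularity}\label{S4}

\begin{lemma}\label{glue}
Let $Z\Subset W\subset\Om$ be open with $\lambda(\partial Z)=0$, let $d:\R^n\to\R$ be $1$-Lipschitz, and let $a<b$. Let $v_k,w_k\in C^1(W;\R^m)$ converge locally strictly to $u$, with bounded energies in $W$. Given $\eps>0$, for all sufficiently large $k$ and $l$ there is $\Psi\in{\rm Lip}(\overline Z;\R^m)$ such that $\Psi=v_k$ where $d\ge b$, $\Psi=w_l$ where $d\le a$, and
\[
\|\Psi-u\|_{L^1(Z)}<\eps,\qquad TV(\Psi,Z)<|Du|(Z)+\eps,\qquad F(\Psi,Z)<F(v_k,Z)+F(w_l,Z)+\eps.
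\]
\end{lemma}
\begin{proof}
Suppose not. After passing to subsequences and relabelling, the conclusion fails for every pair $(v_k,w_k)$. By \eqref{growth} we may also assume that $(|\M(\nabla v_k)|+|\M(\nabla w_k)|)\Leb^n$ converges weakly$^*$ in $W$ to a Radon measure $\alpha\ge\Leb^n$. Fix open sets $Z\Subset Z'\Subset W'\Subset W$, and $t\in(a,b)$ such that $\overline{W'}\cap\{d=t\}$ is $(\alpha+\lambda)$-null. The compact sets $W_h:=\overline{W'}\cap\{|d-t|\le\sqrt nh\}$ satisfy $\alpha(W_h)\to0$ as $h\to0$.

Fix a small $h$ and consider the cubes of a grid of mesh $h$ which meet $Z'$. Assign a cube to $K_1$ if $d>t$ on it, to $K_0$ if $d<t$ on it, and to $K_*$ otherwise. Then $K_*\subset W_h$. By Lemma \ref{slice}, \eqref{mean} and Fatou's lemma, we can choose a translation of the grid and a subsequence such that $v_k$ and $w_k$ converge strictly to $u$ on every edge, and
\[
\mathcal E(v_k)+\mathcal E(w_k)\le C\alpha(W_h)+h.
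\]
In particular $v_k-w_k\to0$ at the vertices.

Define $\psi_k:=w_k$ on the edges of $S_1$ contained in $K_0$. On each other edge, let $\psi_k$ be $v_k$ plus the affine function equal to $w_k-v_k$ at the endpoints in $K_0$ and to $0$ at the other endpoints. Then $\psi_k\to u$ strictly on every edge. Hence $\ell(\psi_k)-\ell(v_k|_{S_1})\to0$ and, by Lemma \ref{plateau}(ii), $P(\psi_k|_{\partial\Sigma})-P(v_k|_{\partial\Sigma})\to0$ for every $2$-face. Lemma \ref{grid} gives maps $\Psi_k$ which have the required values for $d\ge b$ and $d\le a$, and satisfy
\[
\limsup_k\mathbb A(\Psi_k,K_*)\le C\alpha(W_h)+Ch.
\]
Outside $K_*$ we have $\Psi_k=v_k$ or $\Psi_k=w_k$. Moreover
\[
TV(\Psi_k,Z\setminus K_*)\le TV(v_k,Z\cap\{d>t\})+TV(w_k,Z\cap\{d<t\})\to|Du|(Z).
\]
Now let $h\to0$ and take $k=k(h)$ large. The resulting maps eventually satisfy the required bounds on $TV$ and $F$. They have bounded total variation in $Z'$ and converge to $u$ in measure. By the Poincar\'e inequality and Rellich's theorem on balls, they converge in $L^1(Z)$. This is a contradiction.
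\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textit{Step 1: If $A\Subset A_1\cup A_2$, then $\Fl(u,A)\le\Fl(u,A_1)+\Fl(u,A_2)$.} Assume that the right-hand side is finite, and let $v_k$, $w_k$ be almost optimal sequences in $A_1$, $A_2$. Put $d:=\dist(\cdot,\R^n\setminus A_1)$. Choose $0<a<b$ with $d>b$ on the compact set $\overline A\setminus A_2$. Choose an open $Z\Subset A_1\cap A_2$ containing $\overline A\cap\{a\le d\le b\}$, with $\lambda(\partial Z)=0$.

Use $v_k$ on $A\cap\{d>b\}$, $w_k$ on $A\cap\{d<a\}$, and on $A\cap Z$ the map of Lemma \ref{glue} with errors $\eps_k\to0$. These open sets cover $A$ and the definitions agree on the overlaps. The new sequence converges locally strictly, and its energy is at most $F(v_k,A_1)+F(w_k,A_2)+\eps_k$.

\textit{Step 2: $\F(u,A)\le c:=\sup\{\Fl(u,B):B\Subset A\}$.} Assume $c<\infty$. Let $d:=\dist(\cdot,\R^n\setminus A)$, and let $t_j$ decrease strictly to $0$ with $\lambda(\{d=t_j\})=0$. Set
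\[
Z_j:=\{t_{j+1}<d<t_j\},\qquad A_j:=\{t_{j+2}<d<t_{j-2}\}.
\]
Superadditivity gives $\sum_j\Fl(u,A_j)\le4c$. Given $\eps>0$, fix $N$ with $\sum_{j>N}\Fl(u,A_j)<\eps$, and redefine $A_N:=\{d>t_{N+2}\}$. For $j\ge N$ take $v^j_k\to u$ locally strictly in $A_j$, with $F(v^j_k,A_j)\le\Fl(u,A_j)+2^{-j}\eps$.

Since $Z_j\Subset A_j\cap A_{j+1}$, Lemma \ref{glue} applies to $v^j$ and $v^{j+1}$ in $Z_j$, with error $2^{-j}\eps$ and $t_{j+1}<a<b<t_j$. Choose $k_j$ large enough for both gluings that involve $v^j$. Take $k_N$ also so large that $v^N_{k_N}$ is $\eps$-close to $u$ in $L^1$ and in total variation on $\{d>t_N\}$.

Let $v$ be $v^N_{k_N}$ on $\{d>t_N\}$, $v^j_{k_j}$ on $\{d=t_j\}$, and the glued map on each $Z_j$. Then $v$ is locally Lipschitz in $A$. Summing the estimates, we obtain \eqref{crit} with $C\eps$ in place of $\eps$.

\textit{Step 3.} Since $c\le\Fl(u,A)\le\F(u,A)$, Step 2 shows that
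\begin{equation}\label{loc}
\F=\Fl
\end{equation}
and that this set function is inner regular. By Step 1 it is then subadditive. It is also increasing and superadditive, so the De Giorgi--Letta theorem applies.
\end{proof}

\section{Main properties of recovery sequences}\label{S5}

Assume that $\F(u,\Om)<\infty$, and fix $u_k\in C^1(\Om;\R^m)$ converging strictly to $u$ with $F(u_k,\Om)\to\F(u,\Om)$. Let $Y:=\R^m\cup\{\infty\}$ be the one-point compactification, and let $\pi:\Om\times Y\to\Om$ be the projection. Push forward by $x\mapsto(x,u_k(x))$ the measures with densities
\[
f(\nabla u_k),\qquad|M(\nabla u_k)|,\qquad1+|\nabla u_k|,\qquad\M(\nabla u_k).
\]
Along a subsequence they converge weakly$^*$ in $\Om\times Y$ to measures $\rho$, $\beta$, $\Lambda$ and $T=(T^0,T^1,T^2)$, respectively. We have $c_0\beta\le\rho\le C_0(\Lambda+\beta)$, and the restriction of $T$ to $\Om\times\R^m$ is a rectifiable current. By Theorem \ref{JJ},
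\begin{equation}\label{lift}
\Lambda=\int_0^1({\rm id},u^\theta)_\sharp\lambda\,d\theta,\qquad(T^0,T^1)=\int_0^1({\rm id},u^\theta)_\sharp(\Leb^n,Du)\,d\theta.
\end{equation}
In particular, $\Lambda$ is concentrated on $G:=\{(x,y):y\in\Gamma(x)\}$.

Set $\mu:=\pi_\sharp\rho$ and $\sigma:=\lambda+\mu$. By \eqref{loc}, $\F(u,B)\le\mu(\overline B)$ for open $B\Subset\Om$, so $\F(u,\cdot)\le\mu$ by inner regularity. Since $\mu(\Om)\le\F(u,\Om)$, we get $\mu=\F(u,\cdot)$.

\begin{definition}
A point $x\in\Om$ is \emph{improvable} if there is $c>0$ with the following property. For every $\eps>0$ there are a ball $B=B_r(x)\subset\Om$ with $r<\eps$ and, for all large $k$, maps $v_k\in{\rm Lip}(B;\R^m)$ equal to $u_k$ on $\partial B$, such that
\[
\limsup_k\big[TV(v_k,B)-TV(u_k,B)\big]\le\eps\sigma(B),\qquad\limsup_k\big[F(v_k,B)-F(u_k,B)\big]\le-c\,\sigma(B).
\]
\end{definition}

\begin{lemma}\label{improve}
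The set of improvable points is $\sigma$-negligible.
\end{lemma}
\begin{proof}
Otherwise, for some $c>0$, the points which are improvable with constant $c$ have outer measure larger than some $\kappa>0$. Given $\eps$, the covering theorem yields finitely many disjoint balls as in the definition, of total measure larger than $\kappa$. Replace $u_k$ by $v_k$ in each of them. In the limit, the total variation increases by at most $\eps\sigma(\Om)$ and the energy decreases by at least $c\kappa$. By the Poincar\'e inequality on each ball, the change in $L^1$ is $O(\eps)$. Hence \eqref{crit} gives $\F(u,\Om)\le\F(u,\Om)-c\kappa$, which is absurd.
\end{proof}

The next result says that, above $\lambda$-almost every point, no energy is spent away from the segment $\Gamma(x)$.

\begin{prop}\label{fibre}
The measure $\pi_\sharp(\rho\res G^c)$ is singular with respect to $\lambda$.
\end{prop}
\begin{proof}
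Since $\Lambda(G^c)=0$, we may replace $\rho$ by $\beta$. By Lusin's theorem it suffices to work above a compact set $E$ on which $\Gamma$ is defined and continuous for the Hausdorff distance.

\textit{Step 1: Choice of the point.} For $s\ge0$ let $\beta_s$ be the projection on $\Om$ of
\[
\beta\res\{(x,y):x\in E,\ \dist(y,\Gamma(x))>s\},
\]
where the point $y=\infty$ is at infinite distance. Then $\beta_s\le\sigma/c_0$; let $b_s:=d\beta_s/d\sigma$. We must show that $b_0=0$ $\lambda$-a.e.\ in $E$. For $\lambda$-a.e.\ $x_0\in E$, with $B_r:=B_r(x_0)$ and $r\to0$,
\[
\sigma(B_r)=O(r^{n-1}),\qquad\sigma(B_r\setminus E)=o(\sigma(B_r)),\qquad\frac{\beta_s(B_r)}{\sigma(B_r)}\to b_s(x_0)\quad\text{for rational }s\ge0,
\]
and $b_s(x_0)\to b_0(x_0)$ as $s\to0$. The first property holds $\Ha^{n-1}$-a.e., by \cite[Theorem 2.56]{AFP}. We show that such a point is improvable if $b:=b_0(x_0)>0$; Lemma \ref{improve} then concludes the proof.

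Let $\kappa\in(0,1/4)$ be a small constant depending only on $n,m,f$. Fix a rational $s>0$ with $b_s(x_0)>(1-\kappa)b$. Put $\delta:=\kappa s$ and $D(y):=\dist(y,\Gamma(x_0))$. For small $r$ and $x\in E\cap B_r$ we have $|D-\dist(\cdot,\Gamma(x))|<\delta$. Hence
\begin{equation}\label{small}
\Lambda(B_r\times\{D\ge\delta\})\le\lambda(B_r\setminus E)=o(\sigma(B_r)).
\end{equation}

\textit{Step 2: Projection.} Let $\Pi$ be the nearest point projection onto the convex set $\{D\le2\delta\}$, and let $w_k:=\Pi\circ u_k$. The map $\Pi$ is $1$-Lipschitz and piecewise smooth. Where $D>2\delta$, all singular values of $\nabla\Pi$ but one are at most $2\delta/D$. Therefore $|\nabla w_k|\le|\nabla u_k|$ and
\[
|M(\nabla w_k)|\le\min\{1,2\delta/D(u_k)\}\,|M(\nabla u_k)|.
\]
If $4C_0\kappa\le c_0/2$, then \eqref{growth} gives, almost everywhere,
\begin{align*}
f(\nabla w_k)-f(\nabla u_k)\le{}&C(1+|\nabla u_k|)\,1_{\{D(u_k)\ge2\delta\}}+C|M(\nabla u_k)|\,1_{\{2\delta\le D(u_k)\le s/2\}}\\
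&-\frac{c_0}2|M(\nabla u_k)|\,1_{\{D(u_k)>s/2\}}.
\end{align*}
Let $t>0$ be small, let $r$ be a small radius given by Lemma \ref{radii}, and let $U_k$ be any Borel sets with $B_{(1-3t/4)r}\subset U_k\subset B_r$. Using \eqref{small} we obtain
\begin{align}
\limsup_k\big[F(w_k,U_k)-F(u_k,U_k)\big]&\le C\sigma(B_r\setminus E)+C(\beta_0-\beta_s)(B_r)-\frac{c_0}2\beta_s(B_{(1-t)r})\nonumber\\
&\le\Big(o(1)+C\kappa b+Ct-\frac{c_0}2(1-\kappa)b\Big)\sigma(B_r).\label{gain}
\end{align}

\textit{Step 3: Restoring the boundary values.} Take the cubes of a grid of mesh $h:=tr/(8\sqrt n)$ which meet $B_r$. Assign to $K_*$ those meeting $\partial B_{(1-t/2)r}$, to $K_0$ those inside this sphere, and to $K_1$ those outside. Then $K_*$ lies in the compact annulus
\[
W:=\{(1-3t/4)r\le|x-x_0|\le(1-t/4)r\}.
\]
Let $\phi_k:=\min\{(D(u_k)-\delta)^+,\delta\}$. By \eqref{small}, $\limsup_k\int_W|\nabla\phi_k|=o(r^{n-1})$. Also $\limsup_k\int_W\phi_k=o(r^n)$, because $x_0$ is a point of approximate continuity or an approximate jump point. On each edge $e$ we have $\max_e\phi_k\le h^{-1}\int_e\phi_k+\int_e|\nabla\phi_k|$. So the mean of $\max_{S_1}\phi_k$ over the translations of the grid is at most
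\[
Ch^{-n}\int_W\phi_k\,dx+Ch^{1-n}\int_W|\nabla\phi_k|\,dx.
\]
With $t$ fixed, this is smaller than $\delta/4$ for small $r$ and all large $k$.

By Markov's inequality and \eqref{mean}, for each such $k$ there is a translation for which $\phi_k<\delta$ on $S_1$ and $\mathcal E(u_k)+\mathcal E(w_k)\le C\mathbb A(u_k,W)$. The first condition implies $w_k=u_k$ on $S_1$. Lemma \ref{grid} then gives $v_k$, equal to $w_k$ on $K_0$ and to $u_k$ on $K_1$, with
\[
\limsup_k\mathbb A(v_k,K_*)\le C\sigma(W)\le Ct\,\sigma(B_r).
\]
Thus the total variation increases in the limit by at most $Ct\,\sigma(B_r)$. By \eqref{gain} with $U_k=K_0$, the energy decreases by at least $\frac14c_0b\,\sigma(B_r)$, once $\kappa$, then $t$, then $r$ are chosen small. Since $t$ can be taken arbitrarily small, $x_0$ is improvable.
\end{proof}

To bound the energy on $G$ itself we compose $u_k$ with a retraction.

\begin{prop}\label{retract}
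Let $R\in C^1(\R^n\times\R^m;\R^m)$, and let $K\subset\Om\times\R^m$ be a compact set on which $R(x,y)=y$. Let $K_\eps$ be the open $\eps$-neighbourhood of $K$, and set $w_k:=R(x,u_k)$ and $A_{k,\eps}:=\{x:(x,u_k(x))\in K_\eps\}$. If
\begin{equation}\label{tvhyp}
\lim_{\eps\to0}\limsup_kTV(w_k,A_{k,\eps})\le|T^1|(K),
\end{equation}
then $\rho(K)\le\lim_{\eps\to0}\limsup_kF(w_k,A_{k,\eps})$.
\end{prop}
\begin{proof}
Let $\chi_\eps$ be a smooth cutoff, equal to $1$ on $K_\eps$ and to $0$ outside $K_{2\eps}$, with $|\nabla\chi_\eps|\le C/\eps$. Since $|R(x,y)-y|=O(\eps)$ on $K_{2\eps}$, the maps
\[
\Phi_\eps(x,y):=y+\chi_\eps(x,y)(R(x,y)-y)
\]
have gradients bounded independently of $\eps$. So $v_k:=\Phi_\eps(x,u_k)$ satisfies $|v_k-u_k|\le C_R\eps$ and $|\M(\nabla v_k)|\le C_R|\M(\nabla u_k)|$, with $C_R$ independent of $\eps$ and $k$. It equals $w_k$ on $A_{k,\eps}$ and $u_k$ outside $A_{k,2\eps}$. In between,
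\[
\limsup_k\mathbb A(v_k,A_{k,2\eps}\setminus A_{k,\eps})\le C_R(\Lambda+\beta)(\overline{K_{2\eps}}\setminus K)\to0\qquad\text{as }\eps\to0.
\]
Moreover, $\liminf_kTV(u_k,A_{k,\eps})\ge|T^1|(K)$ and $\liminf_kF(u_k,A_{k,\eps})\ge\rho(K)$. By \eqref{tvhyp} and \eqref{crit},
\[
\F(u,\Om)\le\F(u,\Om)-\rho(K)+\lim_{\eps\to0}\limsup_kF(w_k,A_{k,\eps}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T2}: the bulk, jump and Cantor terms}\label{S6}

We keep the notation of Section \ref{S5}. We denote by $\xi^i$ the $i$-th row of $\xi$, and by $T^{1,i}$ the $i$-th row of $T^1$.

\begin{lemma}\label{charts}
Countably many charts cover $|D^su|$-almost all of $\Om$.
\end{lemma}
\begin{proof}
The current $T$ is carried by countably many $C^1$ manifolds of dimension $n$, to which it is tangent almost everywhere. At $|T^{1,i}|$-a.e.\ point, the tangent plane projects isomorphically onto a coordinate plane formed by $y^i$ and $n-1$ of the variables $x$. Near such a point the manifold is a graph over this plane. It therefore lies in a set $\{y=R(x,y^i)\}$ with $R\in C^1(\R^n\times\R;\R^m)$. Countably many maps $R_{i,l}$ suffice.

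By \eqref{lift}, for $|(Du)^i|\otimes d\theta$-a.e.\ $(x,\theta)$ there is $l$ with $u^\theta(x)=R_{i,l}(x,(u^\theta(x))^i)$. This gives the required charts outside the jump set.

Consider next the jump points at which $(u^+)^i\ne(u^-)^i$. We use the variable $t=(u^\theta(x))^i$ and Fubini's theorem. They give a countable dense set of values $t$ with the following property: for $\Ha^{n-1}$-a.e.\ such $x$, whenever $t$ lies between $(u^-)^i$ and $(u^+)^i$, the point of $\Gamma(x)$ with $i$-th coordinate $t$ is $R_{i,l}(x,t)$ for some $l$. Choose two such values $t_1\ne t_2$, with indices $l_1,l_2$. Then
\[
R(x,t):=\frac{t_2-t}{t_2-t_1}R_{i,l_1}(x,t_1)+\frac{t-t_1}{t_2-t_1}R_{i,l_2}(x,t_2)
\]
parametrizes the whole line containing $\Gamma(x)$ by its $i$-th coordinate. There are only countably many maps of this form.
\end{proof}

\begin{lemma}\label{tangent}
Let $R\in C^1(\R^n\times\R;\R^m)$, and let $K\subset\Om\times\R^m$ be a compact set on which $R(x,y^i)=y$. With $\zeta:=\nabla_xR$ and $q:=\partial_tR$, we have on $K$
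\begin{equation}\label{tang}
T=\M(\zeta)\,T^0+\big(0,\ q\otimes T^{1,i},\ DM(\zeta)(q\otimes T^{1,i})\big).
\end{equation}
\end{lemma}
\begin{proof}
The map $(x,y)\mapsto(x,R(x,y^i))$ is the identity on $K$. Hence its differential is the identity on the tangent plane of $T$ at $|T|$-a.e.\ point of $K$, and it fixes the orienting $n$-vector. The linear map induced on $n$-vectors sends $\M(\xi)$ to $\M(\zeta+q\otimes\xi^i)$. Now use \eqref{rankone} and the fact that the vectors $\M(\xi)$ span all $n$-vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use Lusin's theorem, Lemma \ref{charts}, and the Lusin type approximation of $BV$ maps by $C^1$ maps. They show that $\lambda$-almost all of $\Om$ is covered by countably many disjoint compact sets $E$, on which $\Gamma$ is continuous, and which are of one of two kinds:
\begin{itemize}
\item[(a)] $|D^su|(E)=0$, and $u^\theta=\hat u$, $\nabla u=\nabla\hat u$ on $E$ for some $\hat u\in C^1(\R^n;\R^m)$;
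\item[(s)] $\Leb^n(E)=0$, and $E$ lies in a chart.
\end{itemize}
Compact subsets of these sets are of the same kind. Put $K:=G\cap\pi^{-1}(E)$, which is compact. By Proposition \ref{fibre}, it suffices to prove that $\rho(K)$ equals the sum of the two integrals in \eqref{formula}, taken over $E$.

\textit{Step 1: The current on $K$.} In case (a), Lemma \ref{tangent} with $R(x,t)=\hat u(x)$ gives $T=\M(\nabla u)T^0$ on $K$. In case (s), $T^0=0$ and $T^1=\eta\Lambda$ on $K$. Then \eqref{tang} gives
\begin{equation}\label{dens}
\eta=q\otimes\eta^i,\qquad T=(0,\eta,DM(\zeta)\eta)\,\Lambda\qquad\text{on }K,
\end{equation}
where $\zeta=\nabla^\tau u^\theta(x)$ at the point $(x,u^\theta(x))$. In particular, by \eqref{rankone}, the function $f^\infty(\nabla^\tau u^\theta;\eta)$ is determined by $T$ for $|D^su|\otimes d\theta$-a.e.\ $(x,\theta)$. It therefore does not depend on the chart.

\textit{Step 2: Lower bound.} Write $g$ as the supremum of countably many affine functions $c_j+L_j$, with $L_j$ linear. Then $g^\infty=\sup_jL_j$. Passing to the limit in $f(\nabla u_k)\ge c_j+L_j(\nabla u_k,M(\nabla u_k))$, we get $\rho\ge c_jT^0+L_j(T^1,T^2)$. Take densities with respect to $\Lambda$ on $K$, and then the supremum over $j$. Step 1 yields
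\[
\rho(K)\ge\int_Ef(\nabla u)\,dx\quad\text{in case (a)},\qquad\rho(K)\ge\int_Kg^\infty(\eta,DM(\zeta)\eta)\,d\Lambda\quad\text{in case (s)}.
\]
By \eqref{lift} and \eqref{rankone}, these are the required quantities.

\textit{Step 3: Upper bound.} We apply Proposition \ref{retract}. The set $A_{k,\eps}$ lies in the $\eps$-neighbourhood $E_\eps$ of $E$.

In case (a) take $R=\hat u(x)$, so that $w_k=\hat u$. As $\eps\to0$, we have $TV(\hat u,E_\eps)\to|T^1|(K)$ and $F(\hat u,E_\eps)\to\int_Ef(\nabla u)\,dx$. The proposition gives the upper bound.

In case (s) take the map $R(x,y^i)$ of the chart. Then $\nabla w_k=\zeta+q\otimes(\nabla u_k)^i$, with $\zeta$ and $q$ evaluated along the graph of $u_k$. They are bounded on $A_{k,\eps}$. Define
\[
\Theta(x,y,\xi):=g^\infty\big(q\otimes\xi^i,DM(\zeta)(q\otimes\xi^i)\big).
\]
By \eqref{rankone} and the inequality $g(X+X')\le g^\infty(X)+g(X')$, on $A_{k,\eps}$ we have
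\[
f(\nabla w_k)\le\Theta(x,u_k,\nabla u_k)+C_R,\qquad|\nabla w_k|\le|q\otimes(\nabla u_k)^i|+C_R.
\]
The constants give no contribution in the limit, since $\Leb^n(E_\eps)\to0$. Multiply the other terms by the cutoff $\chi_\eps$, apply Theorem \ref{JJ}, and let $\eps\to0$. By \eqref{dens}, the second inequality gives \eqref{tvhyp}, and the first gives
\[
\rho(K)\le\int_K\Theta(x,y,\eta)\,d\Lambda=\int_Kg^\infty(\eta,DM(\zeta)\eta)\,d\Lambda.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T3}: the Plateau term and the domain}\label{S7}

In this section $n=2$. Let $(Q_j)$ be a packing of $A$ with union $K$, and let $u_k\in C^1(A;\R^m)$ converge strictly to $u$. By Lemmas \ref{plateau}(ii) and \ref{slice}, along a subsequence and for a.e.\ small $z$,
\begin{equation}\label{pack}
\sum_jP_H(u|_{\partial Q_j+z})=\lim_k\sum_jP_H(u_k|_{\partial Q_j+z})\le\liminf_k\int_{K+z}H(M(\nabla u_k))\,dx.
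\end{equation}
We shall also use that the approximate lower limit is superadditive.

\subsection{The Plateau term}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
We use the notation of Section \ref{S5}. The function $g$ is Lipschitz, and $g(0,sw)/s\to H(w)$ uniformly for $|w|=1$. Hence, for every $\kappa>0$,
\begin{equation}\label{fH}
f(\xi)\le H(M(\xi))+C(1+|\xi|),\qquad H(M(\xi))\le f(\xi)+\kappa|M(\xi)|+C_\kappa(1+|\xi|).
\end{equation}

\textit{Step 1: The Plateau sums are bounded by $\Ss$.} Insert \eqref{fH} in \eqref{pack} and let $z\to0$. Since $K$ is compact, we get
\[
\sum_jp_H(u,Q_j)\le\mu(K)+C\kappa\mu(\Om)+C_\kappa\lambda(K).
\]
The measure $\mu-\Ss(u,\cdot)$ is absolutely continuous with respect to $\lambda$. Letting $\lambda(K)\to0$ and then $\kappa\to0$, we see that the right-hand side of the formula in (ii) is at most $\Ss(u,A)$.

\textit{Step 2: A density estimate.} Fix $c\in(0,1)$. We claim that, for $\Ss(u,\cdot)$-a.e.\ $x_0$, there are arbitrarily small balls $B_r=B_r(x_0)$ containing a convex polygon $Q$ with $p_H(u,Q)\ge(1-c)\mu(B_r)$.

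At $\Ss(u,\cdot)$-a.e.\ point we have $\lambda(B_r)=o(\sigma(B_r))$. By Lemma \ref{improve}, it suffices to show that such a point is improvable if the claim fails there. Let $t:=c/12$ and let $r$ be a small radius given by Lemma \ref{radii}. Take a regular polygon $Q$ centred at $x_0$, with $\partial Q\subset B_{(1-t/3)r}\setminus B_{(1-2t/3)r}$. For $|z|\le tr/4$ we have $B_{(1-11t/12)r}\subset Q+z\subset B_r$. By \eqref{pP}, for a.e.\ such $z$,
\[
P_H(u|_{\partial Q+z})\le(1-c)\mu(B_r).
\]
Lemmas \ref{plateau}(ii) and \ref{slice} apply to every subsequence. Therefore $P_H(u_k|_{\partial Q+z})\to P_H(u|_{\partial Q+z})$ in measure, as functions of $z$. The mean of $\ell(u_k|_{\partial Q+z})$ over $|z|\le tr/4$ is at most $Ct^{-2}r^{-1}TV(u_k,B_r)$. So for all large $k$ we can choose $z_k$ such that the restriction $\gamma_k$ of $u_k$ to $\partial Q+z_k$ satisfies
\[
\limsup_kP_H(\gamma_k)\le(1-c)\mu(B_r),\qquad\limsup_kr\,\ell(\gamma_k)\le Ct^{-2}\lambda(B_r).
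\]
Replace $u_k$ in $Q+z_k$ by the extension of Lemma \ref{plateau}(iii). In the limit, the total variation increases by at most $Ct^{-2}\lambda(B_r)=o(\sigma(B_r))$. By \eqref{fH}, the energy changes by at most
\[
(1-c)\mu(B_r)+Ct^{-2}\lambda(B_r)-\mu(B_{(1-t)r})\le(-c+3t+o(1))\,\sigma(B_r).
\]
Hence $x_0$ is improvable.

\textit{Step 3: Conclusion.} Given $\eps>0$, choose an open $U\subset A$ with $\lambda(U)<\eps$ and $\Ss(u,A\setminus U)=0$. Cover $\Ss(u,\cdot)$-almost all of $U$ by disjoint balls in $U$ as in Step 2. The corresponding polygons satisfy $\sum_jp_H(u,Q_j)\ge(1-c)\Ss(u,A)$. Pass to finite subfamilies and let $c\to0$.
\end{proof}

\subsection{The domain}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $V$ be the supremum in the statement. By \eqref{growth},
\[
c_0\TVJ(u,A)\le\F(u,A)\le C_0\big(\lambda(A)+\TVJ(u,A)\big),
\]
and \eqref{pack} gives $V\le\TVJ(u,A)$. It remains to prove that $\TVJ(u,A)\le V$, assuming $V<\infty$.

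Translate the dyadic grid so that its lines are $\lambda$-null. Let $U\Subset A$ be the interior of a finite union of closed dyadic squares. By Theorem \ref{T1} and \eqref{loc}, it suffices to find locally Lipschitz maps converging locally strictly to $u$ in any given $U'\Subset U$, with $\limsup TVJ\le V$.

\textit{Step 1: The cells.} Fix $\eps\in(0,1)$. Say that a dyadic square $D$ is of
\begin{itemize}
\item type (a), if $(1+|\xi|)\,|Du-\xi\Leb^2|(D)\le\eps\Leb^2(D)$ for some matrix $\xi=\xi_D$;
\item type (s), if it is not of type (a) and $|D_\tau u|(D)\le\eps^2|Du|(D)$ for some unit vector $\tau=\tau_D$.
\end{itemize}
By dyadic differentiation of measures and Alberti's theorem, $\lambda$-a.e.\ point lies in arbitrarily small squares of one of these types. So $\overline U$ is a finite union of dyadic squares with disjoint interiors, among which those of neither type have total $|Du|$-measure less than $\eps$.

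For a small dyadic $h$, cut each square of type (s) by a grid of rectangles with sides $h$ along $\tau$ and $\eps h$ along $\tau^\perp$. Cut all other squares into squares of side $h$. The resulting cells $Q$ are convex polygons of diameter at most $2h$. All but $O(1/h)$ of them are complete rectangles or squares. Let $r_Q$ be half the diagonal for these, and the diameter for the others.

\textit{Step 2: Filling the cells.} Let $u_k$ be mollifications of $u$. Then $u_k-\xi x\to u-\xi x$ locally strictly for every $\xi$. For a.e.\ small $z$, \eqref{pP} holds for all cells, and Lemma \ref{slice} applies on their sides to $u_k$ and to the finitely many sequences $u_k-\xi_Dx$. Fix such a $z$, and take $k$ large along the subsequence. Let $L_Q(z)$ be the variation of $u$ on $\partial Q+z$. In squares of type (a), let $l_Q(z)$ be that of $u-\xi x$. The estimates in this step hold up to errors which we can make arbitrarily small.

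Lemma \ref{plateau}(iii) extends $u_k|_{\partial Q+z}$ to a map $v$ with
\begin{equation}\label{fill1}
TV(v,Q+z)\le r_QL_Q,\qquad TVJ(v,Q+z)\le p(u,Q+z).
\end{equation}
For the cells in a square of type (a), we claim that some extension satisfies
\begin{equation}\label{fill2}
TV(v,Q+z)\le|\xi|h^2+5hl_Q,\qquad TVJ(v,Q+z)\le p(u,Q+z)+C(1+|\xi|)hl_Q.
\end{equation}
If $l_Q>(1+|\xi|)h$, this follows from \eqref{fill1} and $L_Q\le l_Q+4|\xi|h$. Otherwise take $v=\xi x+v'$, where $v'$ is the extension of $u_k-\xi x$ given by Lemma \ref{plateau}(iii). Then $TV(v',Q+z)\le hl_Q$ and $TVJ(v',Q+z)\le Cl_Q^2$. Moreover,
\[
|M(\nabla v)|\le|M(\xi)|+C|\xi||\nabla v'|+|M(\nabla v')|.
\]
Since the minors are null Lagrangians, Lemma \ref{plateau}(i) gives
\[
h^2|M(\xi)|\le P(\xi x|_{\partial Q+z})\le p(u,Q+z)+Cl_Q(l_Q+|\xi|h).
\]
As $l_Q\le(1+|\xi|)h$, these inequalities imply \eqref{fill2}.

We have obtained a locally Lipschitz map $v$ on $U+z$ with
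\[
TV(v,U+z)\le X(z)+\eps,\qquad TVJ(v,U+z)\le V+X'(z)+\eps.
\]
Here $X$ is the sum of the bounds on $TV$ in \eqref{fill1} and \eqref{fill2}, and $X'\ge0$ is the sum of the terms $C(1+|\xi|)hl_Q$.

\textit{Step 3: Choice of the translation.} Average $X+X'$ against a mollifier $\varphi_\delta(z)$. By \eqref{average}, the averages are Riemann sums of mollified measures. Let $h\to0$ and then $\delta\to0$. The incomplete cells contribute $O(h)$. In a square $D$ of type (s), the average of $\sum r_QL_Q$ tends to
\[
\sqrt{1+\eps^2}\,\big(|D_{\tau^\perp}u|(D)+\eps^{-1}|D_\tau u|(D)\big)\le(1+C\eps)|Du|(D).
\]
In a square of neither type the limit is at most $C|Du|(D)$. In a square of type (a), the limit of the average of $\sum hl_Q$ is at most $4|Du-\xi\Leb^2|(D)$, while $|\xi|\Leb^2(D)\le|Du|(D)+\eps\Leb^2(D)$.

We can therefore choose $h,\delta<\eps$, and $z$ as in Step 2 with $|z|\le\delta$, such that
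\begin{equation}\label{choice}
X(z)+X'(z)\le|Du|(U)+C\eps(1+\lambda(U)).
\end{equation}
Call $v_\eps$ the corresponding map, with $k\ge1/\eps$. The Poincar\'e inequality on the cells gives $\|v_\eps-u_k\|_{L^1(U+z)}=O(\eps)$. So $v_\eps\to u$ in $L^1_{\rm loc}(U)$ as $\eps\to0$, and lower semicontinuity gives $\liminf X\ge|Du|(U)$. By \eqref{choice}, $X'\to0$ and the convergence is locally strict. Hence $\limsup_{\eps\to0}TVJ(v_\eps,U')\le V$.
\end{proof}

\section{A Cartesian map with a diffuse Plateau term}\label{S8}

The double eight map is a Cartesian map whose relaxed area contains a Dirac mass; see \cite{P} and \cite[Section 6]{Sc}. We split this mass repeatedly along a Cantor set. The scheme recalls M\"uller's construction of singular distributional Jacobians \cite{Mue}, but here the distributional Jacobian vanishes.

\begin{theorem}\label{T4}
Let $\Om=(-1,1)^2$. There is a bounded Cartesian map $u\in\bigcap_{p<2}W^{1,p}(\Om;\R^2)$, with $\det\nabla u=0$ a.e., such that
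\[
\mathcal A(u,A)=\int_A\sqrt{1+|\nabla u|^2}\,dx+\Ss(u,A),
\]
where $\Ss(u,\cdot)$ has total mass $2$ and has no atoms.
\end{theorem}
\begin{proof}
\textit{Step 1: The curves.} Let $\alpha_s$ and $\omega$ be the counterclockwise loops, based at the origin, along the boundaries of $[0,s]\times[0,1]$ and $[-1,0]\times[0,1]$. For a dyadic interval $I=[s,t]\subset[0,1]$ put
\[
a_I:=\alpha_s^{-1}\alpha_t,\qquad\gamma_I:=[a_I,\omega]=a_I\,\omega\,a_I^{-1}\omega^{-1}.
\]
These curves have uniformly bounded lengths and winding number zero around every point outside their images. We claim that $P(\gamma_I)=2|I|$. Contracting $a_I$ and $a_I^{-1}$ gives $P(\gamma_I)\le2|I|$.

For the converse, let $y$ and $y'$ be interior to $I\times[0,1]$ and $[-1,0]\times[0,1]$, respectively. Then $\gamma_I$ is the commutator of free generators of $\pi_1(\R^2\setminus\{y,y'\})$. Every Lipschitz filling thus covers $y$ or $y'$, and hence covers one of the two open rectangles entirely. Its degree is zero, so almost every point of that rectangle is covered at least twice. The area formula proves the claim.

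\textit{Step 2: The map.} Let $I',I''$ be the halves of $I$. In the finite graph traced by the loops involved,
\[
[a_I,\omega]\simeq a_{I'}[a_{I''},\omega]a_{I'}^{-1}\,[a_{I'},\omega].
\]
Hence there is a Lipschitz map $\phi_I$ into this graph, defined on $[-1,1]^2$ minus two open squares of half-side $1/4$ centred at $(\pm1/2,0)$, whose boundary values are $\gamma_I$, $\gamma_{I'}$ and $\gamma_{I''}$. Let $N_j\ge1$ bound the Lipschitz constants of the maps $\phi_I$ with $|I|=2^{-j}$. Choose $r_0<1$ and $r_{j+1}<r_j/4$, with $r_j\le(4^jN_j^2)^{-j}$.

We define open squares $O_I$, and concentric closed squares $Q_I\subset O_I$ of half-side $r_j$, starting from $O_{[0,1]}=\Om$. On $O_I\setminus Q_I$ let $u$ be the $0$-homogeneous extension of $\gamma_I$. On $Q_I$ minus its two holes let $u$ be the rescaled map $\phi_I$. These holes are $O_{I'}$ and $O_{I''}$.

The map $u$ is bounded and is locally Lipschitz outside the Cantor set $\bigcap_j\bigcup_{|I|=2^{-j}}Q_I$, which is $\Ha^1$-null. Also $\det\nabla u=0$ a.e. For $p<2$,
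\[
\int_\Om|\nabla u|^p\,dx\le C_p\Big(1+\sum_j2^jN_j^2r_j^{2-p}\Big)<\infty,
\]
so $u\in W^{1,p}(\Om;\R^2)$.

\textit{Step 3: The relaxed energy.} In each $Q_I$ with $|I|=2^{-j}$, replace $u$ by the extension of Lemma \ref{plateau}(iii) with $\eps=4^{-j}$. The resulting Lipschitz maps $u_j$ converge to $u$ in $W^{1,1}$, and $TVJ(u_j,\Om)\to2$. Thus $\TVJ(u,\Om)\le2$.

On the other hand, $u$ restricts to a reparametrization of $\gamma_I$ on the boundary of every square lying in $O_I$ and containing $Q_I$ in its interior. Theorem \ref{T3}(i) gives $\TVJ(u,O_I)\ge2|I|$. Summing over each generation, we see that equality holds and that these squares carry the whole mass $2$. So $\TVJ(u,\cdot)$ has no atoms. The functionals $\TVJ$ and $\mathcal A$ have the same $H$, and $\det\nabla u=0$. By Theorems \ref{T2} and \ref{T3}(ii), the term $\Ss(u,\cdot)$ of the relaxed area is therefore $\TVJ(u,\cdot)$.

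Finally, let $\psi\in C_c(\Om\times\R^2)$ and let $x_I$ be the centre of $Q_I$. The degree formula gives $\int_{Q_I}\psi(x_I,u_j)\det\nabla u_j\,dx=0$ for $|I|=2^{-j}$. By the uniform continuity of $\psi$, it follows that $\int_\Om\psi(x,u_j)\det\nabla u_j\,dx\to0$. Together with the convergence in $W^{1,1}$, this shows that $\mathcal G_{u_j}\rightharpoonup\mathcal G_u$. Hence $\partial\mathcal G_u=0$.
\end{proof}

\end{document}
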